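\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathscr A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\B}{\mathrm B}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Smooth Morse--Lyapunov Functions of Strong Attractors\\[1ex]
for Nonsmooth Systems in Banach Spaces}
\end{center}
\begin{center}
Claude\\
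Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} D.~Li proved that every Morse decomposition of a strong attractor of an upper semicontinuous differential inclusion in $\R^m$ has a smooth Morse--Lyapunov function. We extend this theorem to inclusions $x'\in-Ax+F(x)$ in a uniformly smooth Banach space, where $A$ is any $m$-accretive operator generating a compact semigroup. A coercive Morse--Lyapunov function whose Fr\'echet derivative is uniformly continuous on sublevel sets always exists. This regularity is optimal: even in Hilbert space no modulus of continuity can be prescribed for the derivative, so that $C^{1,\alpha}$ fails for all $\alpha>0$. If $A$ is a linear operator or a subdifferential in a Hilbert space, the function can be taken of class $C^\infty$. We also obtain complete Lyapunov functions and Morse inequalities.

\medskip
\centerline{\bf Contents}
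1. Introduction\\
2. Preliminaries\\
3. Smooth Lyapunov Functions of Attractors\\
4. Smooth Morse--Lyapunov Functions\\
5. Morse Theory\\
6. Optimality
\end{quote}

\section{Introduction}

A Morse decomposition splits an attractor into finitely many pieces, between which the motion runs in one direction only. A differentiable Lyapunov function expresses this by a pointwise inequality that does not mention solutions. Such a description is especially useful for nonsmooth systems, whose solutions need not be unique.

Many of these systems are infinite dimensional. Examples are reaction--diffusion equations with discontinuous reaction terms, obstacle problems and degenerate parabolic equations. A standard framework for them \cite{MV,Vra} is the inclusion
\begin{equation}\label{sys}
x'(t)\in -Ax(t)+F(x(t)),\qquad x(t)\in E:=\overline{D(A)}\subset X .
\end{equation}
In Sections 2--5 we work under the following {\bf standing assumptions}.
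\begin{enumerate}
\item[(H1)] $X$ is a uniformly smooth real Banach space, and $A\subset X\times X$ is $m$-accretive. The semigroup $S(t)$ generated by $-A$ maps bounded subsets of $E$ to relatively compact sets for every $t>0$.
\item[(H2)] $F(x)\subset X$ is nonempty, closed and convex for $x\in E$, and $F$ is bounded on bounded sets. For each $p\in X^*$, the function $x\mapsto\max_{v\in F(x)}\ip pv$ is upper semicontinuous.
\end{enumerate}
For $X=\R^m$ and $A=0$ these are exactly the assumptions of Li \cite{Li}, whose main theorem \cite[Theorem 4.1]{Li} provides a $C^\infty$ Morse--Lyapunov function in that case. Our purpose is to remove the restriction on the dimension and to determine how much smoothness survives.

Let $\sA$ be an attractor of \eqref{sys} with basin $\Omega$ and Morse sets $M_1,\dots,M_l$, and let $\cD=\bigcup_i M_i$. We construct a radially unbounded function $V$ on $\Omega$ with $V=i-1$ on $M_i$ and
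\begin{equation}\label{ineq}
\ip{DV(x)}{v-y}\le -w(x)\qquad\text{for all }x\in\Omega\cap D(A),\ y\in Ax,\ v\in F(x).
\end{equation}
Here $w$ is continuous, vanishes on $\cD$ and is positive elsewhere. We also obtain the uniform lower bounds on $V$ and $w$ which in finite dimensions follow from compactness. In particular $V$ is \emph{coercive}, that is, bounded away from zero outside each neighborhood of $\sA$. The regularity is as follows (Theorems \ref{t:gauge}, \ref{t:main} and \ref{t:sharp}).
\begin{enumerate}
\item[(1)] Under (H1) and (H2) alone, $V$ is Fr\'echet differentiable and $DV$ is uniformly continuous on each sublevel set.
\item[(2)] If $X$ is a Hilbert space and $A$ is linear or a subdifferential, or if $X=\R^m$, then $V$ is of class $C^\infty$. For linear $A$ in $L^p$, $V$ is as smooth as the norm.
\item[(3)] Statement (1) is optimal. For each modulus $\omega$ there is a system in Hilbert space, with $F(x)=\{x\}$ and an exponentially stable origin, for which no coercive Lyapunov function is of class $C^{1,\omega}$ near the origin. Moreover, (1) is false without compactness of the semigroup.
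\end{enumerate}

In finite dimensions, smooth converse Lyapunov theorems for upper semicontinuous inclusions are due to Clarke, Ledyaev and Stern \cite{CLS} and to Teel and Praly \cite{TP}. After \cite{Li}, Bernard and Suhr \cite{BS,BS2} developed a smooth Conley theory, including complete Lyapunov functions, for closed cone fields on finite dimensional manifolds. For $X=\R^m$ and $A=0$ we claim nothing beyond these works.

In infinite dimensions, continuous Morse--Lyapunov functions for single-valued semiflows are constructed in \cite{ACCL,Li2}. Da Costa and Valero \cite{CV} treat multivalued semiflows, with an application to a reaction--diffusion inclusion. These constructions take place in metric spaces and give no Fr\'echet differentiability. For semilinear equations with Lipschitz nonlinearity, Lipschitz Lyapunov functions are known \cite{MW,BM}. Bachmann and Mironchenko \cite{BM} point out that the finite dimensional smoothing technique is not available there. Nonsmooth Lyapunov functions for maximal monotone systems are characterized in \cite{KS}. To our knowledge, (1)--(3) are new in infinite dimensions even when $\sA$ is a single point.

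The obstacle is that $A$ is unbounded. Inequality \eqref{ineq} is therefore not stable under $C^1$-small changes of $V$, and the usual patching by partitions of unity breaks down. We use instead smooth minima of distances to moving points, which are compatible with accretivity. Minimizing a distance along a trajectory is an idea of Tataru \cite{Tat}. Its smoothing by a Laplace integral comes from Feng \cite{Fe}; see also Conforti, Kraaij and Tonon \cite{CKT}. We combine these devices with a mechanism that selects the worst value of $F$, and with an auxiliary function, called a gauge, that confines the problem to a compact set. A $C^1$ gauge is found for every $A$ by a Baire category argument. The use of inflated systems follows \cite{CLS,Li}, and the passage from attractors to Morse decompositions follows \cite{Con,Li}.

\section{Preliminaries}

We write $d(x,K)$ for the distance from $x$ to $K$, and $\B(K,r)=\{x\in E:\ d(x,K)<r\}$. Neighborhoods and open subsets of $E$ are understood relative to $E$.

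Let $j(x)$ be the derivative of the norm at $x\ne0$. Uniform smoothness means that $j$ is uniformly continuous on the unit sphere, and it implies that $X$ is reflexive. That $A$ is $m$-accretive means that $I+A$ is onto and
\[
\ip{j(x-x')}{y-y'}\ge0\qquad\text{for }(x,y),(x',y')\in A,\ x\neq x'.
\]
The set $E$ is separable, since $S(t)$ is compact and $S(t)x\to x$ as $t\to0$.

\subsection{Basic facts on evolution inclusions}

For $x_0\in E$ and $f\in L^1(0,T;X)$, the problem $x'+Ax\ni f$, $x(0)=x_0$, has a unique mild solution in $C([0,T];E)$. We call it the \emph{path} from $x_0$ with \emph{forcing} $f$. The following facts are standard; see \cite[Chapter 4]{Bar} and \cite[Chapters 1, 2]{Vra}. The third is Baras' theorem. Put $J(x)=|x|j(x)$ and $J(0)=0$.
\begin{enumerate}
\item[(M1)] Paths $x,\tilde x$ with forcings $f,\tilde f$ satisfy
\begin{align*}
|x(t)-\tilde x(t)|&\le|x(0)-\tilde x(0)|+\textstyle\int_0^t|f-\tilde f|\,ds,\\
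|x(t)-\tilde x(t)|^2&\le|x(0)-\tilde x(0)|^2+2\textstyle\int_0^t\ip{J(x-\tilde x)}{f-\tilde f}\,ds .
\end{align*}
\item[(M2)] If $x_0\in D(A)$ and $f$ is $C^1$, the path is \emph{strong}: it is Lipschitz and $f-x'\in Ax$ a.e. Hence every path is a uniform limit of strong paths whose forcings converge in $L^1$.
\item[(M3)] The paths with initial value in a given compact set and with $|f|\le L$ form a relatively compact subset of $C([0,T];X)$.
\end{enumerate}
They have two consequences.
\begin{enumerate}
\item[(M4)] If $x_n(0)\to x(0)$, $|f_n|\le L$ and $f_n\to f$ weakly in $L^2(0,T;X)$, then the corresponding paths converge uniformly.
\item[(M5)] For $\tau>0$, the values $x(\tau)$ of the paths with initial value in a given bounded set and with $|f|\le L$ form a relatively compact set.
\end{enumerate}
For (M4), the functions $J(x_n-x)$ form a relatively compact set by (M3), so the last integral in (M1) tends to zero. For (M5), use $|x(\tau)-S(h)x(\tau-h)|\le Lh$ and (H1).

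For $\delta\ge0$ let
\[
F_\delta(x)=\{v+u:\ v\in F(x'),\ x'\in E,\ |x'-x|\le\delta,\ |u|\le\delta\}.
\]
A \emph{$\delta$-solution} is a path with forcing $f(t)\in F_\delta(x(t))$ a.e. A \emph{solution} of \eqref{sys} is a $0$-solution.

If the paths $x_n$ in (M4) are $\delta_n$-solutions and $\delta_n\to0$, then the limit is a solution. Indeed, by Mazur's lemma and (H2), for a.e.\ $t$ and all $p\in X^*$,
\[
\ip p{f(t)}\le\limsup_n\ip p{f_n(t)}\le\max_{v\in F(x(t))}\ip pv .
\]
Freezing the forcing on short intervals gives such approximations, so local solutions exist. A $\delta$-solution that is bounded on a bounded interval can therefore be continued. We always take $\delta$-solutions to be noncontinuable, and call them \emph{global} if they are defined on $[0,\infty)$.

\begin{lemma}\label{l:kamke}
Assume that all solutions from $x_0$ are global. Let $x_n$ be $\delta_n$-solutions with $\delta_n\to0$ and $x_n(0)\to x_0$. Then for each $T>0$ a subsequence is defined on $[0,T]$ and converges there uniformly to a solution.
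\end{lemma}

\begin{proof}
For an integer $R>|x_0|$, let $T_n^R$ be the minimum of $T$ and the first time at which $|x_n|=R$. Replace the forcing of $x_n$ by zero after $T_n^R$. By (M4) and a diagonal argument we may assume, for every $R$, that $T_n^R\to T^R$ and that the modified paths converge uniformly. The limits are solutions on $[0,T^R]$, and these solutions extend one another. If for some $R$ we have $T_n^R=T$ infinitely often, we are done. Otherwise we obtain a solution from $x_0$ with $|x(T^R)|=R$ and $T^R\le T$ for all $R$, which is excluded.
\end{proof}

\subsection{Strong attractors and Morse decompositions}

Let $\cR_\delta(t)C$ be the set of values at time $t$ of all $\delta$-solutions starting in $C$, and let $\cR=\cR_0$. A set $\sA$ \emph{attracts} $C$ if all solutions from $C$ are global and $\sup_{x\in\cR(t)C}d(x,\sA)\to0$ as $t\to\infty$.

An \emph{attractor} is a compact set $\sA\subset E$ which attracts a neighborhood of itself and satisfies $\cR(t)\sA=\sA$ for $t\ge0$. Its \emph{basin} $\Omega(\sA)$ consists of the points that it attracts. The empty set is an attractor with empty basin. An \emph{open attractor neighborhood} of $\sA$ is an open set $\cO$ with $\sA\subset\cO\subset\Omega(\sA)$ and $\cR(t)\cO\subset\cO$ for $t\geq0$.

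A \emph{Morse decomposition} $\{M_1,\dots,M_l\}$ of $\sA$ is given by attractors
\[
\emptyset=\sA_0\subset\sA_1\subset\dots\subset\sA_l=\sA,\qquad M_i=\sA_i\setminus\Omega(\sA_{i-1}).
\]
These definitions cover those of \cite{Li}, by the facts collected in Section 2 of that paper.

\begin{lemma}\label{l:robust}
Let $\sA\ne\emptyset$ be an attractor. Then $\Omega(\sA)$ is an open attractor neighborhood. Let $C$ be compact with $\sA\subset C\subset\Omega(\sA)$, and put $K_\delta=\bigcup_{t\ge0}\cR_\delta(t)C$. Then $K_0$ is compact. For each $\ve>0$ there is $T>0$ such that, for all small $\delta$, the $\delta$-solutions from $C$ are global, $K_\delta$ is relatively compact, and
\[
K_\delta\subset\B(K_0,\ve),\qquad \cR_\delta(t)C\subset\B(\sA,\ve)\quad(t\ge T).
\]
\end{lemma}

\begin{proof}
Let $\sA$ attract $\B(\sA,\ve_0)$. We may assume $\ve<\ve_0$.

We claim that, for some $a\in(0,\ve)$, all $a$-solutions from $\B(\sA,a)$ stay in $\B(\sA,\ve)$. Otherwise there are $\delta_n$-solutions $x_n$, with $\delta_n\to0$ and $x_n(0)$ converging to a point of $\sA$, which first reach distance $\ve$ from $\sA$ at times $t_n$. Lemma \ref{l:kamke} and the invariance of $\sA$ force $t_n\to\infty$. Choose $T_0$ with $\cR(T_0)\B(\sA,\ve_0)\subset\B(\sA,\ve/2)$. By (M5), a subsequence of $x_n(t_n-T_0)$ converges to a point of $\B(\sA,\ve_0)$. Lemma \ref{l:kamke} gives a solution from this point which is at distance $\ve$ from $\sA$ at time $T_0$. This contradiction proves the claim.

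Let $x_0\in\Omega(\sA)$, and choose $T_1$ with $\cR(T_1)x_0\subset\B(\sA,a/2)$. By Lemma \ref{l:kamke}, for small $\delta$ every $\delta$-solution from $\B(x_0,\delta)$ is within $a/2$ of some solution from $x_0$ on $[0,T_1]$. By the claim it stays in $\B(\sA,\ve)$ afterwards. Thus $\Omega(\sA)$ is open, and it is clearly positively invariant. A finite covering of $C$ gives globality and the two inclusions.

The second inclusion and Lemma \ref{l:kamke} show that $K_0$ is compact. Hence $K_\delta$ is bounded, and it is relatively compact by (M3) and (M5).
\end{proof}

\subsection{Smooth functions and orbital derivatives}

Let $k\in\{1,2,\dots,\infty\}$. We denote by $\cU^k$ the class of $C^k$ functions on $X$ such that the function and each derivative of order at most $k$ are bounded and uniformly continuous on bounded sets. If this holds on all of $X$, we write $\cU_b^k$. Consider the condition
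\begin{enumerate}
\item[(N$_k$)] The norm is $C^k$ on $X\setminus\{0\}$, and each of its derivatives of order at most $k$ is bounded and uniformly continuous on the unit sphere.
\end{enumerate}
Condition (N$_1$) is part of (H1). Hilbert spaces, and $L^p$ with $p$ an even integer, satisfy (N$_\infty$). Every $L^p$ with $1<p<\infty$ satisfies (N$_k$) for $k<p$; see \cite[Chapter V]{DGZ}.

For $\theta>0$ put $\nu_\theta(x)=\sigma(|x|)$, where $\sigma$ is smooth, vanishes near $0$, and satisfies $0\le\sigma'\le1$ and $\sigma'=1$ on $[\theta,\infty)$. Then
\[
|x|-\theta\le\nu_\theta(x)\le|x|,\qquad |D\nu_\theta|\le1,\qquad D\nu_\theta(x)=j(x)\ \text{ if }|x|\ge\theta .
\]
Under (N$_k$), its derivatives of orders $1$ to $k$ are bounded and uniformly continuous on $X$. If $(x,y)\in A$ and $z$ is a strong path with forcing $f$, accretivity gives
\begin{equation}\label{basic}
\frac d{ds}\nu_\theta(x-z(s))\le\ip{D\nu_\theta(x-z(s))}{y-f(s)}\qquad\text{a.e.}
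\end{equation}
By (M2), the integrated form of \eqref{basic} holds for every path.

If $V$ is $C^1$ on an open subset of $X$ containing $x\in E$, its \emph{orbital derivative} is
\[
\dot V(x)=\lim_{\rho\downarrow0}\ \sup\{\ip{DV(\xi)}{v-y}:\ (\xi,y)\in A,\ |\xi-x|<\rho,\ v\in F(x)\}.
\]
For $A=0$ this is $\max_{v\in F(x)}\ip{DV(x)}v$. In general, $\dot V\le-w$ implies \eqref{ineq}. Inequalities of this form can be added, and they obey the chain rule under composition with nondecreasing $C^1$ functions. They also control solutions that are not differentiable.

\begin{lemma}\label{l:int}
Let $\dot V\le-w$ on an open set $U\subset E$, where $w\in C(U)$ has arbitrary sign. Then every solution with $x([0,T])\subset U$ satisfies
\[
V(x(T))-V(x(0))\le-\int_0^Tw(x(t))\,dt.
\]
\end{lemma}

\begin{proof}
Let $f$ be the forcing. Take strong paths $x_n\to x$ with forcings $f_n\to f$ in $L^1$, and put $y_n=f_n-x_n'\in Ax_n$. Then
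\[
V(x_n(T))-V(x_n(0))=\int_0^T\ip{DV(x_n)}{f-y_n}\,dt+o(1).
\]
For a.e.\ $t$, the upper limit of the integrand is at most $\dot V(x(t))$. For any $v\in F(x_n(t))$ the integrand is at most $-w(x_n)+|DV(x_n)|\,|f-v|$, so it is uniformly bounded above. Fatou's lemma applies.
\end{proof}

A \emph{Lyapunov pair} of class $k$ consists of $V\in\cU^k_b$ with $0\le V\le1$ and a bounded continuous $w\ge0$ on $E$ such that $\dot V\le-w$ on $E$.

\begin{lemma}\label{l:sum}
Let $(V_n,w_n)$ be Lyapunov pairs of class $k$. If $c_n>0$ tend to zero fast enough and $\sum c_n=1$, then $(\sum c_nV_n,\sum c_nw_n)$ is a Lyapunov pair of class $k$.
\end{lemma}

\begin{proof}
Choose $c_n$ so that $\sum c_n\|w_n\|_\infty$ and $\sum c_n\|D^iV_n\|_\infty$ converge for each finite $i\le k$. Let $v\in F(x)$ and $(\xi,y)\in A$ with $|\xi-x|<1$. Comparing $v$ with an element of $F(\xi)$ gives $\ip{DV_n(\xi)}{v-y}\le C_x\|DV_n\|_\infty$, with $C_x$ independent of $n,\xi,y,v$. So the tail of the series contributes arbitrarily little to the upper bound for the orbital derivative at $x$.
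\end{proof}

\section{Smooth Lyapunov Functions of Attractors}

The following notion takes the place of local compactness.

\begin{definition}
A \emph{gauge} of class $k$ for $A$ is a function $\Phi\in\cU^k$ such that, for every $R>0$:
\begin{enumerate}
\item[(1)] $\ip{D\Phi(x)}y$ is bounded below on $\{(x,y)\in A:\ |x|\le R\}$;
\item[(2)] the set $\{x:\ |x|\le R,\ \ip{D\Phi(x)}y\le R\text{ for some }y\in Ax\}$ is relatively compact.
\end{enumerate}
We call $k$ \emph{admissible} if (N$_k$) holds and $A$ has a gauge of class $k$.
\end{definition}

Admissibility does not involve $F$. This section is devoted to two theorems.

\begin{theorem}\label{t:gauge}
The value $k=1$ is always admissible. If {\rm(N$_k$)} holds, then $k$ is admissible in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $X$ is finite dimensional;
\item[\rm(b)] $X$ is a Hilbert space and $A=\partial\varphi$, with $\varphi$ proper, convex and lower semicontinuous;
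\item[\rm(c)] $X$ is uniformly convex and $A$ is a densely defined linear operator.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:attr}
Let $k$ be admissible, and let $\cO$ be an open attractor neighborhood of an attractor $\sA$. There is a Lyapunov pair $(V,w)$ of class $k$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $V=0$ on $\sA$, $V<1$ on $\cO$, and $V=1$ on $E\setminus\cO$. For each $\ve>0$, $\inf\{V(x):d(x,\sA)\ge\ve\}>0$.
\item[\rm(2)] For $b<1$, the set $\{x\in X:V(x)\le b\}$ is bounded and at positive distance from $E\setminus\cO$.
\item[\rm(3)] $w=0$ on $\sA\cup(E\setminus\cO)$, and $\inf\{w(x):x\in E,\ a\le V(x)\le b\}>0$ whenever $0<a<b<1$.
\end{enumerate}
\end{theorem}

We first prove Theorem \ref{t:attr}, and then construct the gauges.

\subsection{Smoothing the distance to an invariant set}

In this subsection $k$ is admissible, $\Phi$ is a gauge of class $k$, $\delta>0$ and $r=\delta/4$. We fix a nonempty relatively compact set $K\subset E$ such that all $\delta$-solutions from $K$ are global and stay in $K$. Write $d(x)=d(x,K)$ and $N=\{x\in X:d(x)\le r\}$.

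\begin{proposition}\label{p:smooth}
For each $\eta\in(0,r)$ there is $W\in\cU^k$ such that $|W-d|\le\eta$ on $N$ and
\begin{equation}\label{strict}
\ip{DW(x)}{v-y}\le-\delta/2
\end{equation}
whenever $(x,y)\in A$, $\eta\le d(x)\le r$ and $v\in F(\B(x,r))$.
\end{proposition}

\begin{proof}
\emph{Step 1: constants.} Let $M\ge\delta$ be a bound for $F_\delta$ on $K$. It also bounds the vectors $v$ in the statement. Let $C\ge1$ be an upper bound for the diameter of $N$, and for $|\Phi(x)|$, $|D\Phi(x)|$ and $-\ip{D\Phi(x)}y$ when $x\in N$, $y\in Ax$. Choose $\ve\in(0,1)$ with
\[
4C\ve\le\eta,\qquad \ve(1+M+CM+C)\le\delta/8 .
\]
The set
\[
Q=\{x\in N:\ \ve\ip{D\Phi(x)}y\le3M\text{ for some }y\in Ax\}
\]
is relatively compact. Choose $\rho\in(0,\eta/8)$ such that
\[
|j(a)-j(a')|\le\frac{\delta}{16M}\qquad\text{if }|a|\ge\eta,\ |a-a'|\le4\rho .
\]
By (M3) there is $\tau>0$ such that paths from $Q\cup K$ with forcing bounded by $M$ move at most $\rho$ during $[0,\tau]$. Finally put $\theta=\ve\min(\rho,\tau)/7$ and $\nu=\nu_\theta$.

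\smallskip
\emph{Step 2: definition of $W$.} Let $\xi_1,\dots,\xi_m\in Q\cup K$ be a $\theta$-net of $Q\cup K$. Choose $z_i\in K$ with $|\xi_i-z_i|\le d(\xi_i)+\theta$. Put $p_i=j(\xi_i-z_i)$, or $p_i=0$ if $\xi_i=z_i$. Choose $u_i$, the sum of an element of $F(\B(z_i,3r))$ and a vector of norm at most $\delta$, such that
\begin{equation}\label{control}
\ip{p_i}{v-u_i}\le-\tfrac78\delta|p_i|\qquad\text{for all }v\in F(\B(z_i,3r)).
\end{equation}
Let $z_i(s)$ be the path from $z_i$ with forcing $u_i$ on $[0,\tau]$, continued by a solution of \eqref{sys}. Since $3r+\rho<\delta$, it is a $\delta$-solution. So it stays in $K$, and its forcing $f_i$ is bounded by $M$. Let $\xi_i(s)=S(s)\xi_i$. For a large $\beta>0$ define
\begin{gather*}
h_i(x,s)=\nu(x-z_i(s))+\ve\,\nu(x-\xi_i(s))+\ve s,\\
Z(x)=\sum_{i=1}^m\int_0^\infty e^{-\beta h_i(x,s)}ds,\qquad
W_0=-\frac1\beta\log Z,\qquad W=W_0+\ve\Phi .
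\end{gather*}
The middle term of $h_i$ favors those indices for which $u_i$ is adapted to $x$. Differentiation under the integral shows that $W\in\cU^k$.

\smallskip
\emph{Step 3: approximation.} As $z_i(s)\in K$, we have
\begin{equation}\label{lower}
h_i(x,s)\ge d(x)-\theta+\ve\,\nu(x-\xi_i(s))+\ve s .
\end{equation}
There is also $s_0>0$ such that $h_i(x,s)\le h_i(x,0)+\theta/2$ for all $s\le s_0$, $x$ and $i$. Hence, for large $\beta$ and all $x\in X$,
\begin{equation}\label{laplace}
d(x)-\theta\le W_0(x)\le\min_ih_i(x,0)+\theta .
\end{equation}
The points $z_i$ form a $3\theta$-net of $K$. So $\min_ih_i(x,0)\le d(x)+3\theta+C\ve$ on $N$, and there $|W-d|\le4\theta+2C\ve\le\eta$.

For $x\in Q$ we may take $i$ with $|x-\xi_i|\le\theta$. Then $h_i(x,0)\le d(x)+4\theta$, and \eqref{laplace} gives
\begin{equation}\label{Zlow}
Z(x)\ge e^{-\beta(d(x)+5\theta)}\qquad(x\in Q).
\end{equation}

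\smallskip
\emph{Step 4: the derivative.} Let $x,y,v$ be as in the statement. Let $\mu$ be the probability measure on the pairs $(i,s)$ with density $e^{-\beta h_i(x,s)}/Z(x)$. With $P=D\nu(x-z_i(s))$ and $P'=D\nu(x-\xi_i(s))$, we have $DW_0(x)=\int(P+\ve P')\,d\mu$. By \eqref{basic}, for each $i$ and $T$,
\[
\beta\int_0^T\big(\ip P{y-f_i(s)}+\ve\ip{P'}y+\ve\big)e^{-\beta h_i(x,s)}ds\ \ge\ e^{-\beta h_i(x,0)}-e^{-\beta h_i(x,T)} .
\]
This is immediate for strong paths, and follows in general from (M2). Letting $T\to\infty$ and summing over $i$, we obtain $\ip{DW_0(x)}y\ge\int\ip P{f_i(s)}\,d\mu-\ve$. Therefore
\begin{equation}\label{key}
\ip{DW(x)}{v-y}\le\int\ip P{v-f_i(s)}\,d\mu+\ve(1+M+CM)-\ve\ip{D\Phi(x)}y .
\end{equation}
If $x\notin Q$, the right side is at most $2M+\delta/8-3M\le-\delta/2$.

Now let $x\in Q$. The last two terms of \eqref{key} add up to at most $\delta/8$. Call $(i,s)$ \emph{good} if $s\le\tau$ and $|x-\xi_i|\le3\rho$, and \emph{bad} otherwise.

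For a bad pair with $s\le\tau$ we have $\nu(x-\xi_i(s))\ge2\rho-\theta\ge\rho$. By \eqref{lower}, every bad pair therefore satisfies $h_i(x,s)\ge d(x)+6\theta+\ve\max(s-\tau,0)$. By \eqref{Zlow}, the bad pairs have measure at most
\[
m\Big(\tau+\frac1{\beta\ve}\Big)e^{-\beta\theta}.
\]
We take $\beta$ so large that this is at most $\delta/(24M)$.

For a good pair, $|x-z_i(s)|\ge\eta$, and $x-z_i(s)$ is within $4\rho$ of $\xi_i-z_i$. Hence $|p_i|=1$, $P=j(x-z_i(s))$ and $|P-p_i|\le\delta/(16M)$. Moreover $|x-z_i|\le3\rho+r+\theta\le2r$, so \eqref{control} applies to $v$. It follows that $\ip P{v-f_i(s)}\le-3\delta/4$.

The integral in \eqref{key} is thus at most $-3\delta/4+3M\cdot\delta/(24M)=-5\delta/8$. This proves \eqref{strict}.
\end{proof}

\begin{corollary}\label{c:cut}
For each $a\in(0,r)$ there is a Lyapunov pair $(\phi,w)$ of class $k$ with $\phi=0$ on $K$, $\phi=1$ outside $N$, and $0<\phi<1$ where $d=a$. The function $w$ is positive exactly at those points of $E$ where $0<\phi<1$.
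\end{corollary}

\begin{proof}
Apply the proposition with $\eta<\min(a,r-a)/4$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,2\eta]$ and to $1$ on $[r-2\eta,\infty)$, with $\chi'>0$ in between. Put $(\phi,w)=(\chi(W),\frac\delta2\chi'(W))$ on $N$, and $(\phi,w)=(1,0)$ elsewhere. Since $\phi=1$ where $d\ge r-\eta$, we have $\phi\in\cU_b^k$. Both $D\phi$ and $w$ vanish where $d\le\eta$. So $\ip{D\phi(\xi)}{v-y}\le-w(\xi)$ for all $(\xi,y)\in A$ and $v\in F(\B(\xi,r))$. Hence $\dot\phi\le-w$.
\end{proof}

\subsection{Proof of Theorem \ref{t:attr}}

If $\sA=\emptyset$, take $(V,w)=(1,0)$. Assume now that $\sA\neq\emptyset$.

\smallskip
\emph{Step 1: strict decrease at every point.} Let $x_0\in\cO\setminus\sA$, and apply Lemma \ref{l:robust} to $C=\sA\cup\{x_0\}$. The compact set $K_0$ lies in $\cO$. Take $\ve>0$ such that $3\ve$ is less than both $d(x_0,\sA)$ and the distance from $K_0$ to $E\setminus\cO$. Let $T$ and $\delta\in(0,\ve)$ be given by the lemma, and put
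\[
K^t=\bigcup_{s\ge t}\cR_\delta(s)C .
\]
Each $K^t$ contains $\sA$ and satisfies the hypotheses of Section 3.1. By (M3), the $\delta$-solutions in $K^0$ are uniformly equicontinuous, so $t\mapsto d(x_0,K^t)$ is continuous. It vanishes at $t=0$ and is positive at $t=T$. Thus $0<d(x_0,K^t)<\delta/4$ for some $t$.

Corollary \ref{c:cut} now gives a pair $(\phi,w)$ with $w(x_0)>0$ and $\phi=0$ on $\sA$, such that $\{\phi<1\}$ is bounded and at positive distance from $E\setminus\cO$. Since $E$ is separable, countably many of the sets $\{w>0\}$ cover $\cO\setminus\sA$. To these pairs we add a sequence of pairs for which $\{\phi<1\}$ lies in arbitrarily small neighborhoods of $\sA$. They come from Corollary \ref{c:cut} with $K=K_\delta$, $C=\sA$ and $\delta\to0$.

Let $(U,w_0)$ be the sum of all these pairs, given by Lemma \ref{l:sum}. For $b<1$, the set $\{U\le b\}$ is covered by finitely many of the sets $\{\phi<1\}$. Hence $U$ satisfies (1) and (2). Also $w_0>0$ on $\cO\setminus\sA$.

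\smallskip
\emph{Step 2: a uniform rate.} For $n\ge7$, let $\Sigma_n=\{x\in E:\frac1n\le U(x)\le1-\frac1n\}$. This is a closed bounded subset of $\cO\setminus\sA$. By the definition of a gauge, $\dot\Phi$ is bounded above on $\Sigma_n$, and $\dot\Phi\le-1$ on $\Sigma_n$ outside a compact subset. On that subset $w_0$ has a positive lower bound. So, for small $\ve_n>0$, the function $U_n=U+\ve_n\Phi$ satisfies
\[
\dot U_n\le-\ve_n\ \text{ on }\Sigma_n,\qquad |U_n-U|\le\tfrac1{2n}\ \text{ on }\{U\le1-\tfrac1n\}.
\]
Let $\chi_n$ be smooth, equal to $0$ on $(-\infty,\frac2n]$ and to $1$ on $[1-\frac2n,\infty)$, with $\chi_n'>0$ in between. Put
\[
(\psi_n,w_n)=\big(\chi_n(U_n),\ \ve_n\chi_n'(U_n)\big)\quad\text{on }\{U\le1-\tfrac1n\},
\]
and $(\psi_n,w_n)=(1,0)$ elsewhere. This is a Lyapunov pair. It equals $(0,0)$ where $U\le\frac3{2n}$, and $(1,0)$ where $U\ge1-\frac3{2n}$. Where $\frac3n\le U\le1-\frac3n$, the functions $\psi_n$, $1-\psi_n$ and $w_n$ have positive lower bounds.

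Let $(V,w)$ be the sum of these pairs, given by Lemma \ref{l:sum}. Along any sequence of points, $V\to0$ if and only if $U\to0$, and $V\to1$ if and only if $U\to1$. So $V$ inherits (1) and (2). Each set $\{a\le V\le b\}$ lies in some $\{\frac3n\le U\le1-\frac3n\}$, which gives (3). \qed

\subsection{Proof of Theorem \ref{t:gauge}}

We begin with the three special cases. In case (a), take $\Phi=0$.

In case (b), fix $(x_0,y_0)\in A$ and take $\Phi(x)=\frac12|x-x_0|^2$. For $(x,y)\in A$,
\[
\ip{D\Phi(x)}y\ge\varphi(x)-\varphi(x_0)\ge\ip{y_0}{x-x_0}.
\]
On a bounded set on which $\varphi$ is bounded above, the energy inequality gives
$|S(t)x-x|^2\le t\,(\varphi(x)-\varphi(S(t)x))\le Ct$ for $t\le1$. Such a set is therefore relatively compact.

In case (c), let $g(x)=e^{-1/|x|}$ and $g(0)=0$, so that $g\in\cU^k$. Put
\[
\Phi(x)=\sum_{m\ge1}2^m\int_0^{4^{-m}}g(S(s)x)\,ds .
\]
The $S(s)$ are linear contractions. Hence $\Phi\in\cU^k$, and for $x\in D(A)$,
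\[
\ip{D\Phi(x)}{Ax}=\sum_{m\ge1}2^m\big(g(x)-g(S(4^{-m})x)\big).
\]
All terms are nonnegative. Suppose the sum is at most $R$ along a sequence $x_n$ that converges weakly to $x$. By compactness of $S(4^{-m})$,
\[
\limsup_n g(x_n)\le g(S(4^{-m})x)+2^{-m}R\le g(x)+2^{-m}R
\]
for all $m$. So $\limsup|x_n|\le|x|$, and uniform convexity gives $x_n\to x$. Thus $\Phi$ is a gauge.

It remains to treat $k=1$ for arbitrary $A$. The operator $A+I$ is $m$-accretive, and its semigroup is compact by (M5). A gauge for $A+I$ is also one for $A$. We may therefore replace $A$ by $A+I$. Then $A$ has a zero $z_*$, and paths from $z_*$ with $|f|\le L$ stay within distance $L$ of $z_*$, because $\frac d{dt}|z-z_*|\le|f|-|z-z_*|$ along strong paths.

\begin{lemma}\label{l:baire}
In this situation, let $L,\eta>0$. There are a compact set $K$ and a function $W\in\cU^1$ with $|DW|\le1$ such that, for $(x,y)\in A$,
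\[
\ip{DW(x)}y\ge\lambda(x):=\begin{cases}L-2,&d(x,K)\ge\eta,\\-2,&d(x,K)<\eta.\end{cases}
\]
\end{lemma}

\begin{proof}
Call a path with $|f|\le L$ an \emph{$L$-path}. Let $K$ be the closure of the set of points reached by $L$-paths from $z_*$. It is compact by (M3) and (M5). By (M1), $L$-paths from $K$ stay in $K$. Let $\nu=\nu_\eta$, and let $\omega$ be a nondecreasing modulus of continuity of $D\nu$.

\smallskip
\emph{Step 1: a class of nonsmooth functions.} Let $\cG$ be the set of $1$-Lipschitz functions $W$ on $X$ such that for each $x$ there is $p\in X^*$, $|p|\le1$, with
\begin{gather}
W(x+h)\le W(x)+\ip ph+|h|\,\omega(|h|)\qquad\text{for all }h\in X,\label{super}\\
\ip py\ge\lambda(x)\qquad\text{for all }y\in Ax.\label{diss}
\end{gather}
By weak compactness, $\cG$ is closed under uniform limits.

For $z_0\in K$, $c\in\R$ and $\kappa\in[1,2)$, define the \emph{elementary function}
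\[
b(x)=\min\{c+\kappa t+\nu(x-z(t)):\ t\ge0,\ z\text{ an $L$-path from }z_0\}.
\]
Only times $t\le\operatorname{diam}K$ matter. The corresponding pairs $(t,z(t))$ form a compact set $\Lambda$ by (M4), so the minimum is attained.

At a minimizing pair $(t,z)$ put $p=D\nu(x-z)$. Then \eqref{super} holds. Prolong the minimizing path with a constant forcing $u$, $|u|\le L$. Minimality and \eqref{basic} give $0\le\kappa+\ip p{y-u}$ for $y\in Ax$. Thus $\ip py\ge L|p|-\kappa\ge\lambda(x)$, and $b\in\cG$.

We use the standard regularized minimum $m_\theta(t_1,\dots,t_n)$. This is the expectation of $\min_i(t_i+s_i)$, where the $s_i$ are independent with a smooth density supported in $[0,\theta]$. It is smooth and concave. Its gradient is Lipschitz and takes values in the probability vectors. Moreover,
\[
\min_it_i\le m_\theta(t)\le\min_it_i+\theta,\qquad \partial_im_\theta(t)=0\ \text{ if }t_i>\min_{i'}t_{i'}+\theta .
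\]
If $W_1,\dots,W_n\in\cG$, then $m_\theta(W_1,\dots,W_n)\in\cG$. Indeed, by concavity one can take $p=\sum_i(\partial_im_\theta)\,p_i$.

Let $\cG_0$ consist of the functions obtained from elementary ones by finitely many regularized minima. Each differs from $|x|$ by a bounded function. The uniform closure $\overline{\cG_0}$ is thus a complete metric space contained in $\cG$.

\smallskip
\emph{Step 2: reducing the corners.} Write $\Delta_hW(x)=W(x+h)+W(x-h)-2W(x)$. We claim that for $W\in\cG_0$ and $\ve>0$ there are $\widetilde W\in\cG_0$ and a constant $C$ such that $\|\widetilde W-W\|_\infty\le2\ve$ and, for all sufficiently small $h$,
\begin{equation}\label{second}
\inf_{x\in X}\Delta_h\widetilde W(x)\ge-2\ve|h|-C|h|^2 .
\end{equation}
We use the following consequence of Taylor's formula. If $G$ has Lipschitz gradient and the components of $g=(g_1,\dots,g_n)$ are $1$-Lipschitz, then
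\begin{equation}\label{taylor}
\Delta_h(G\circ g)(x)\ge\sum_i\partial_iG(g(x))\,\Delta_hg_i(x)-C_G|h|^2 .
\end{equation}

First let $W=b$ be elementary, with data $(z_0,c,\kappa)$. Choose $\kappa'\in(\kappa,2)$, and $\rho>0$ with $\omega(2\rho)\le\ve$. Choose $\tau>0$ such that $L$-paths from $K$ move at most $\rho$ during $[0,\tau]$. Put $\theta=\min(\ve,\rho,(\kappa'-\kappa)\tau/4)$. Take a finite $\theta$-net $(t_i,z_i)$ in $\Lambda$ for the metric $\kappa|t-t'|+|z-z'|$. Let $b_i$ be the elementary function with data $(z_i,c+\kappa t_i,\kappa')$. By concatenation of paths, every $L$-path $z$ from $z_i$ satisfies
\begin{equation}\label{concat}
c+\kappa t_i+\kappa's+\nu(x-z(s))\ge b(x)+(\kappa'-\kappa)s .
\end{equation}
Hence $b\le\min_ib_i\le b+\theta$, and $\tilde b=m_\theta(b_1,\dots,b_n)$ is within $2\ve$ of $b$.

Suppose that $\partial_im_\theta>0$ at $(b_1(x),\dots,b_n(x))$, and let $|h|\le\theta$. Then $b_i(x)\le b(x)+2\theta$, and so $b_i(x\pm h)\le b(x\pm h)+4\theta$. By \eqref{concat}, minimizing pairs $(s_\pm,z_\pm)$ for $b_i(x\pm h)$ have $s_\pm\le\tau$. Thus $|z_\pm-z_i|\le\rho$. Using these pairs as competitors for $b_i(x)$, we get
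\[
b_i(x\pm h)-b_i(x)\ge\nu(x\pm h-z_\pm)-\nu(x-z_\pm)\ge\pm\ip{D\nu(x-z_i)}h-\ve|h| .
\]
So $\Delta_hb_i(x)\ge-2\ve|h|$, and \eqref{taylor} gives \eqref{second} for $\tilde b$.

A general $W\in\cG_0$ has the form $G(b^1,\dots,b^q)$, where the $b^i$ are elementary and $\nabla G$ is Lipschitz with values in the probability vectors. By \eqref{taylor}, the function $\widetilde W=G(\tilde b^1,\dots,\tilde b^q)$ has the claimed properties.

\smallskip
\emph{Step 3: Baire's theorem.} For $n\ge1$, consider the set of $W\in\overline{\cG_0}$ such that, for some $t\in(0,1/n)$,
\[
\inf\{\Delta_hW(x):\ x\in X,\ |h|=t\}>-t/n .
\]
This set is open, and it is dense by Step 2. Choose $W$ in the intersection of all these sets, with corresponding values $t_n$.

Let $p$ and $p'$ satisfy \eqref{super} at $x$ and $x'$, respectively. For $|h|=t_n$, apply \eqref{super} to $(x,h)$ and to $(x',-h)$. Since $W$ is $1$-Lipschitz,
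\[
\ip{p-p'}h\ge\Delta_hW(x)-2|x-x'|-2t_n\omega(t_n).
\]
Therefore
\[
|p-p'|\le\frac1n+2\omega\Big(\frac1n\Big)+\frac{2|x-x'|}{t_n}\qquad\text{for every }n .
\]
So $p=p(x)$ is unique and uniformly continuous in $x$. Applying \eqref{super} to $(x,h)$ and to $(x+h,-h)$ shows that $W$ is Fr\'echet differentiable with $DW=p$. Now \eqref{diss} is the desired inequality.
\end{proof}

To finish, let $W_m$ and $K_m$ be given by the lemma with $L=4^m$ and $\eta=1/m$. Put
\[
\Phi=\sum_{m\ge1}2^{-m}\big(W_m-W_m(0)\big)\in\cU^1 .
\]
For $(x,y)\in A$ we have $\ip{D\Phi(x)}y\ge-2$, and $\ip{D\Phi(x)}y\ge2^m-2$ if $d(x,K_m)\ge1/m$. So the points $x$ with $\ip{D\Phi(x)}y\le R$ for some $y\in Ax$ lie within $1/m$ of $K_m$ for all large $m$. They form a totally bounded set. Thus $\Phi$ is a gauge of class $1$. \qed

\section{Smooth Morse--Lyapunov Functions}

We now come to the main result. A function is called $C^k$ on $\Omega$ if it is defined and $C^k$ on an open subset of $X$ containing $\Omega$.

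\begin{theorem}[Existence of smooth Morse--Lyapunov functions]\label{t:main}
Assume {\rm(H1)} and {\rm(H2)}. Let $k=1$, or more generally let $k$ be admissible. Let $\sA$ be an attractor with basin $\Omega$ and Morse decomposition $\{M_1,\dots,M_l\}$, and put $\cD=\bigcup_iM_i$. Then there are nonnegative functions $V\in C^k(\Omega)$ and $w\in C(\Omega)$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $V=i-1$ on $M_i$.
\item[\rm(2)] $\dot V\le-w$ on $\Omega$, and $w$ vanishes exactly on $\cD$. In particular \eqref{ineq} holds, and $V$ is strictly decreasing along all solutions in $\Omega\setminus\cD$.
\item[\rm(3)] Each set $\{x\in\Omega:V(x)\le c\}$ is bounded and at positive distance from $E\setminus\Omega$. On it, each derivative of $V$ of order at most $k$ is bounded and uniformly continuous.
\item[\rm(4)] For all $c,\ve>0$, with $x$ ranging over $\Omega$,
\[
\inf\{V(x):d(x,\sA)\ge\ve\}>0,\qquad\inf\{w(x):V(x)\le c,\ d(x,\cD)\ge\ve\}>0 .
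\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(V_i,w_i)$ be given by Theorem \ref{t:attr} for $\sA_i$ and $\cO=\Omega(\sA_i)$. Put
\[
V=\sum_{i<l}V_i-\log(1-V_l),\qquad w=\sum_{i\le l}w_i .
\]
On $M_i$ we have $V_n=1$ for $n<i$ and $V_n=0$ for $n\ge i$. This gives (1), and $w=0$ on $\cD$. Since $1/(1-V_l)\ge1$, we have $\dot V\le-w$.

Let $x\in\Omega\setminus\cD$, and let $i$ be the least index with $x\in\Omega(\sA_i)$. Then $x\notin\sA_i$, so $w_i(x)>0$. Together with Lemma \ref{l:int}, this proves (2).

Property (3) and the first part of (4) follow from Theorem \ref{t:attr} and $V\ge-\log(1-V_l)$. Finally, suppose that $V(x_n)\le c$ and $w(x_n)\to0$. By Theorem \ref{t:attr}(3) we have $V_l(x_n)\to0$, and hence $d(x_n,\sA)\to0$. A subsequence then converges to a zero of $w$ in $\sA$, that is, to a point of $\cD$. This completes (4).
\end{proof}

One can also treat all Morse decompositions at once. Following Conley's description of the recurrent set \cite{Con}, put
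\[
\mathcal C=\bigcap_{\sA'}\big(\sA'\cup(\sA\setminus\Omega(\sA'))\big),
\]
where $\sA'$ runs over the attractors contained in $\sA$. Call two points of $\mathcal C$ \emph{equivalent} if they belong to the same attractors $\sA'$.

\begin{theorem}[Complete Lyapunov functions]
For admissible $k$ there are nonnegative $V\in C^k(\Omega)$ and $w\in C(\Omega)$ satisfying {\rm(2)--(4)} with $\mathcal C$ in place of $\cD$. The set $V(\mathcal C)$ is nowhere dense. Two points of $\mathcal C$ have the same value of $V$ if and only if they are equivalent.
\end{theorem}

\begin{proof}
Fix a countable base of $E$. Each attractor attracts a neighborhood of itself which is a finite union of basic sets. Two attractors with the same such neighborhood attract each other, and so coincide by invariance. Hence the attractors in $\sA$ can be listed in a finite or infinite sequence.

Let $(V_n,w_n)$ be their pairs from Theorem \ref{t:attr}, taken on their basins, and let $(V_*,w_*)$ be the pair of $\sA$. Choose $c_n$ as in Lemma \ref{l:sum}, with $c_{n+1}\le c_n/3$. Put
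\[
V=\sum c_nV_n-\log(1-V_*),\qquad w=\sum c_nw_n+w_* .
\]
The zero set of $w$ in $\Omega$ is $\mathcal C$, and (2)--(4) follow as before. On $\mathcal C$ we have $V=\sum c_nV_n$, where $V_n$ is $0$ or $1$ according as the point does or does not lie in the $n$-th attractor. Such a sum determines its digits, and these sums form a nowhere dense set.
\end{proof}

\begin{example}
Let $G\subset\R^n$ be a bounded domain and let $q\ge2$. Let $g$ be an upper semicontinuous map on $\R$, of at most linear growth, whose values are nonempty compact intervals. For instance, $g$ may be a linear function plus the Heaviside graph. Consider
\[
u_t-\operatorname{div}(|\nabla u|^{q-2}\nabla u)\in g(u)\ \text{ in }G,\qquad u=0\ \text{ on }\partial G .
\]
In $X=L^2(G)$ the diffusion operator is a subdifferential, and its semigroup is compact by Rellich's theorem. The map $F(u)=\{v\in X:v\in g(u)\text{ a.e.}\}$ satisfies (H2) by Fatou's lemma. So every Morse decomposition of every attractor has a $C^\infty$ Morse--Lyapunov function on its basin in $L^2(G)$.

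For $q=2$ we may also work in $L^p(G)$, $1<p<\infty$, where every $k<p$ is admissible. If $p$ is not an even integer, this range is optimal. Indeed, cutting off a coercive $C^k$ Lyapunov function gives a $C^k$ bump function, and $L^p(G)$ has none for $k\ge p$ \cite[Chapter V]{DGZ}.
\end{example}

\section{Morse Theory}

Lyapunov functions of class $C^1$ suffice to extend the results of \cite[Section 5]{Li} to \eqref{sys}. For single-valued semiflows, compare \cite{Li2}. In this section we assume that $E$ is convex, which is automatic if $X$ is also uniformly convex \cite[Chapter 3]{Bar}. We use singular homology with coefficients in a field.

\begin{proposition}\label{p:hom}
For every open attractor neighborhood $\cO$ of $\sA$, the inclusion $\cO\subset\Omega=\Omega(\sA)$ is a homotopy equivalence. The total homology $H_*(\Omega)$ is finite dimensional.
\end{proposition}

\begin{proof}
Let $(V_1,w_1)$ and $(V_2,w_2)$ be given by Theorem \ref{t:attr} for $\Omega$ and $\cO$, with $k=1$. All level sets below are taken in $E$. Let $(P,P')$ be a compact pair in $(\Omega,\cO)$. Choose $0<a<b<1$ with
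\[
P\subset\{V_1<b\},\qquad P'\subset\{V_2<b\},\qquad\{V_1\le a\}\subset\cO .
\]
Choose $\eta>0$ such that $w_i\ge2\eta$ on $\{a\le V_i\le b\}$ for $i=1,2$.

For each $x\in E$ pick $v_x\in F(x)$. For all $\xi$ in a ball of radius less than $1$ about $x$, we have
\[
\ip{DV_i(\xi)}{v_x-y}\le\eta-w_i(\xi)\qquad(y\in A\xi,\ i=1,2).
\]
Combine the vectors $v_x$ by a locally Lipschitz partition of unity. This gives a locally Lipschitz map $f:E\to X$, bounded on bounded sets, such that the same inequalities hold everywhere with $f(\xi)$ in place of $v_x$. By (M1), the inclusion $x'+Ax\ni f(x)$ generates a continuous local semiflow.

Apply Lemma \ref{l:int} with $F=\{f\}$. Along this semiflow, $V_i$ decreases at rate at least $\eta$ on $\{a\le V_i\le b\}$. Hence the bounded sets $\{V_i<b\}$ are positively invariant, and the map at time $1/\eta$ sends $\{V_1<b\}$ into $\{V_1\le a\}$. The inclusion $(P,P')\to(\Omega,\cO)$ is thus homotopic, as a map of pairs, to a map into $\cO$. So $\cO\subset\Omega$ is a weak homotopy equivalence. Open subsets of $E$ are absolute neighborhood retracts, and Whitehead's theorem gives the first assertion.

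The set $\cO'=\{V_1<b\}$ is itself an open attractor neighborhood. By (M5), its image at time $1/\eta$ lies in a compact subset of $\{V_1\le a\}$. Cover this subset by finitely many convex open subsets of $\cO'$. Their union has finite dimensional homology, and the identity of $H_*(\cO')\cong H_*(\Omega)$ factors through it.
\end{proof}

Define the \emph{critical groups} of a Morse set by $C_*(M_i)=H_*(\cO_i,\cO_{i-1})$, where $\cO_{i-1}\subset\cO_i$ are open attractor neighborhoods of $\sA_{i-1}$ and $\sA_i$. By Proposition \ref{p:hom} and the five lemma,
\[
C_*(M_i)\cong H_*(\Omega(\sA_i),\Omega(\sA_{i-1})).
\]
These groups are therefore independent of the choices, and of finite total dimension. Put $\mathfrak m_q=\sum_i\dim C_q(M_i)$ and $\beta_q=\dim H_q(\Omega)$.

\begin{theorem}[Morse inequalities and equation]
There is a polynomial $Q$ with nonnegative integer coefficients such that
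\[
\sum_q\mathfrak m_qt^q=\sum_q\beta_qt^q+(1+t)Q(t).
\]
If $\Omega=E$, then $\sum_q\beta_qt^q=1$.
\end{theorem}

\begin{proof}
Write $\Omega_i=\Omega(\sA_i)$, and let $P_t$ denote the Poincar\'e polynomial. The exact sequence of a pair gives
\[
P_t(\Omega_i,\Omega_{i-1})=P_t(\Omega_i)-P_t(\Omega_{i-1})+(1+t)Q_i(t),
\]
where the coefficients of $Q_i$ are the ranks of the connecting maps. Sum over $i$. The last assertion holds because $E$ is convex.
\end{proof}

\section{Optimality}

We finally show that, for general $A$, the regularity in Theorem \ref{t:main} cannot be raised. A \emph{modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$.

\begin{theorem}\label{t:sharp}
Let $\omega$ be a modulus. There is a densely defined maximal monotone operator $A$ on a separable Hilbert space, generating a compact semigroup, with the following properties.
\begin{enumerate}
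\item[\rm(1)] All solutions of $x'=-Ax+x$ satisfy $|x(t)|\le2e^{-t}|x(0)|$.
\item[\rm(2)] Let $0<r\le1$. Let $V$ be $C^1$ on the ball $|x|<2r$ and nonincreasing along solutions in this ball. If $|DV(x)-DV(x')|\le C\omega(|x-x'|)$ there for some $C$, then
\[
\inf_{|x|=r}V(x)\le V(0).
\]
\end{enumerate}
If compactness of the semigroup is not required, a single operator has these properties for all moduli.
\end{theorem}

Taking $\omega(t)=1/\log(e+1/t)$, we obtain one system satisfying (H1) and (H2) whose attractor $\{0\}$ has no coercive Lyapunov function of class $C^{1,\alpha}$ near $0$, for any $\alpha>0$. In particular it has none of class $C^2$. The last sentence of the theorem shows that compactness cannot be dropped from Theorem \ref{t:main}.

In the construction, pulses travel along a binary tree towards the root. The pulses coming from two sibling edges arrive slightly tilted, in opposite directions. Along a solution these tilts accumulate and cause decay. But a function with a regular derivative hardly distinguishes the mean of its values at two tilted pulses from its value at the untilted one.

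\begin{proof}
Fix an integer $n\ge4$. Implied constants below do not depend on $n$.

\smallskip
\emph{Step 1: maps of the plane.} For $a=(p,q)\in\R^2$ put
\[
G(a)=p^2+q^2-\tfrac12p|q|,\qquad\Gamma=\{(p,q):|q|\le p/3\}.
\]
On the cone $\Gamma$ we have $\frac45|a|^2\le G(a)\le|a|^2$.

Let $\pi_t$ be the linear flow of $p'=-q$, $q'=p-4q$. It is nonexpansive for $t\ge0$. The slope $s=q/p$ satisfies $s'=1-4s+s^2$, so the half cone $0\le q\le p/3$ is positively invariant. There
\[
G'=-\tfrac12p^2+2pq-\tfrac{15}2q^2\le-\tfrac14G .
\]
Let $L_+(p,q)=\pi_{1/n}(p,|q|)$, and let $L_-$ be $L_+$ followed by the reflection $q\mapsto-q$. These maps are nonexpansive and positively homogeneous, and they preserve $\Gamma$. With $e_1=(1,0)$ and $e_2=(0,1)$,
\begin{equation}\label{Lpm}
G(L_\pm a)\le e^{-1/(4n)}G(a)\quad(a\in\Gamma),\qquad L_\pm e_1=e_1\pm\tfrac1ne_2+O(n^{-2}).
\end{equation}

Let $a\vee b$ be the coordinatewise maximum in the orthonormal coordinates $u=(p+q)/\sqrt2$, $v=(p-q)/\sqrt2$. This is a nonexpansive map from $\R^4$ to $\R^2$. The cone $\Gamma=\{u\le2v,\ v\le2u\}$ is closed under $\vee$, and $a\vee0=a$ on $\Gamma$. Moreover,
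\begin{equation}\label{merge}
G(a\vee b)\le G(a)+G(b)\qquad(a,b\in\Gamma).
\end{equation}
This is clear if $a\vee b$ equals $a$ or $b$. Otherwise one coordinate of $a$ and one of $b$ are discarded. On $\Gamma$ each coordinate carries at least one fifth of the squared norm. So $|a\vee b|^2\le\frac45(|a|^2+|b|^2)$, which gives \eqref{merge}.

\smallskip
\emph{Step 2: transport on a tree.} Let $\Sigma$ be the set of words of length at most $n^2$ in the letters $+$ and $-$, and let $\ell=n^4$. Let $H_n$ be the Euclidean space of arrays $x=(x_{\sigma,i})$, with $\sigma\in\Sigma$, $1\le i\le\ell$ and entries in $\R^2$. Let $\Pi$ be the nearest point projection onto $\Gamma$. Define $T:H_n\to H_n$ by
\[
(Tx)_{\sigma,i}=\Pi x_{\sigma,i-1}\quad(i\ge2),\qquad
(Tx)_{\sigma,1}=(L_+\Pi x_{\sigma+,\ell})\vee(L_-\Pi x_{\sigma-,\ell}),
\]
with $(Tx)_{\sigma,1}=0$ for words of length $n^2$. The map $T$ is nonexpansive and positively homogeneous. For shorter words,
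\begin{equation}\label{Tl}
(T^\ell x)_{\sigma,i}=(L_+\Pi x_{\sigma+,i})\vee(L_-\Pi x_{\sigma-,i}),
\end{equation}
and the other entries of $T^\ell x$ vanish. Summing $G$ over all entries and using \eqref{Lpm} and \eqref{merge}, we find $|T^{s\ell}x|^2\le\frac54e^{-s/(4n)}|x|^2$ for integers $s\geq1$. In particular,
\[
|T^mx|\le\tfrac14|x|,\qquad m=16n\ell .
\]

\smallskip
\emph{Step 3: the operator.} Let $P(t)$ be the semigroup of $x'=Tx-x$. We use the nonlinear Chernoff inequality \cite[Chapter I]{Bre}, valid for every nonexpansive map $T$ and every integer $s\ge0$:
\begin{equation}\label{chernoff}
|P(s)x-T^sx|\le\sqrt s\,|x-Tx| .
\end{equation}
Let $x(t)=P(t)x(0)$ with $|x(0)|=1$. The speed $|x-Tx|$ is nonincreasing, and
\[
-\frac d{dt}|x|^2=|x-Tx|^2+|x|^2-|Tx|^2\ge|x-Tx|^2 .
\]
So $m\,|x(m)-Tx(m)|^2\le1-|x(2m)|^2$. Applying \eqref{chernoff} at $x(m)$ gives
\[
|x(2m)|\le\tfrac14+\sqrt{1-|x(2m)|^2},
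\]
which forces $|x(2m)|\le9/10$. By homogeneity, $|P(t)x|\le2e^{-t/(20m)}|x|$ for all $x$ and all $t\ge0$.

Let $\gamma_n\ge2$ be integers, to be chosen below, and put $A_n=20m\gamma_n(I-T)$. Its semigroup satisfies
\begin{equation}\label{decay}
|S_n(t)x|\le2e^{-\gamma_nt}|x| .
\end{equation}
Let $X$ be the Hilbert sum of the $H_n$. Let $A=\bigoplus A_n$, with domain $\{x:\sum|A_nx_n|^2<\infty\}$. Since $A_n0=0$, this is a densely defined maximal monotone operator, and $S(t)=\bigoplus S_n(t)$. By \eqref{decay}, the semigroup is compact if $\gamma_n\to\infty$. By homogeneity, the solutions of $x'=-Ax+x$ are $e^tS(t)x(0)$. This proves (1).

\smallskip
\emph{Step 4: the obstruction.} Let $g_i=c\min(i-1,\ell-i)$, with $c>0$ chosen so that $\sum_{i=1}^\ell g_i^2=1$. Then $c=O(\ell^{-3/2})$. Let $\xi_\sigma$ and $\zeta_\sigma$ be the unit vectors of $H_n$ with entries $g_ie_1$ and $g_ie_2$, respectively, at the places $(\sigma,i)$, and zero elsewhere.

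As $g_1=g_\ell=0$, we have $|\xi_\sigma-T\xi_\sigma|\le c\sqrt\ell=O(1/\ell)$. Put $\tau=1/(320n\gamma_n)$, so that $S_n(\tau)=P(\ell)$. For words $\sigma$ of length less than $n^2$, \eqref{chernoff}, \eqref{Tl} and \eqref{Lpm} give
\[
S(\tau)\xi_{\sigma\pm}=\xi_\sigma\pm\tfrac1n\zeta_\sigma+O(n^{-2}).
\]
Let $V$ be as in (2), let $0<\rho\le r$, and write $\epsilon_n=\omega(1/n)+1/n$. The derivative $DV$ is bounded, and the first order terms in $\pm\zeta_\sigma/n$ cancel. Hence, with $C'$ independent of $n$, $\sigma$ and $\rho$,
\[
V(\rho\,\xi_\sigma)\le\frac12\sum_\pm V\big(\rho\,S(\tau)\xi_{\sigma\pm}\big)+\frac{C'\epsilon_n}n
\le\frac12\sum_\pm V\big(\rho e^{-\tau}\xi_{\sigma\pm}\big)+\frac{C'\epsilon_n}n .
\]
The second inequality holds because the solution from $\rho e^{-\tau}\xi_{\sigma\pm}$ stays in $|x|\le r$ during $[0,\tau]$ and ends at $\rho S(\tau)\xi_{\sigma\pm}$.

Start from the empty word and $\rho=r$, and iterate $sn$ times, where $s\le n$ is a positive integer. We obtain
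\begin{equation}\label{final}
\inf_{|x|=r}V(x)\le\sup\big\{V(x):|x|\le re^{-s/(320\gamma_n)}\big\}+C's\,\epsilon_n .
\end{equation}
Choose $\gamma_n\to\infty$ so slowly that $\gamma_n^2\le n$ and $\gamma_n^2\epsilon_n\to0$. This choice depends only on $\omega$. With $s=\gamma_n^2$, the right side of \eqref{final} tends to $V(0)$ as $n\to\infty$. This proves (2).

For the last assertion take $\gamma_n=2$, so that $A$ does not depend on $\omega$. In \eqref{final}, let first $n\to\infty$ and then $s\to\infty$.
\end{proof}

\end{document}
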